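\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\module}{mod}
\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{The category of wide subcategories via filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

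\begin{abstract}
Buan and Marsh made the wide subcategories of a $\tau$-tilting finite
algebra into a category, with morphisms indexed by support $\tau$-rigid
objects. We give a short proof of their theorem, which uses no reduction
theory. A morphism is a three-step filtration of a wide subcategory, and
morphisms are composed by refining the middle step.
\end{abstract}

\maketitle

\section*{Introduction and main result}

The \emph{wide} subcategories of an abelian category are the full
subcategories which contain the kernel and cokernel of each morphism between
their objects, and all extensions of these objects.

We consider wide subcategories of $\module\Lambda$, the category of finite
dimensional left modules over a finite dimensional algebra $\Lambda$ over a
field $k$. A module $M$ is \emph{$\tau$-rigid} \cite{air} when
$\Hom(M,\tau M)=0$, where $\tau$ is the Auslander--Reiten translate. If the
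indecomposable $\tau$-rigid modules fall into finitely many isomorphism
classes, then $\Lambda$ is \emph{$\tau$-tilting finite} \cite{dij}. For a
module or a class of modules $X$, we write $X^\perp$ and ${}^\perp X$ for the
subcategories on which $\Hom(X,-)$ and $\Hom(-,X)$ vanish, respectively.

Suppose that a wide subcategory $\W$ is equivalent to a module category, by
which we always mean $\module\Gamma$ for a finite dimensional algebra
$\Gamma$. Then $\W$ has its own translate $\tau_\W$ and Nakayama functor
$\nu_\W$. As in \cite{bm}, the objects of $\C(\W)$ are the sums
$U=M\oplus P[1]$ with $M,P\in\W$. Such an object is \emph{support
$\tau$-rigid} if $P$ is projective in $\W$ and
$\Hom(M,\tau_\W M)=0=\Hom(P,M)$. Its perpendicular category, in the sense of
Jasso \cite{jasso}, is
\[
J_\W(U)=\W\cap M^\perp\cap{}^\perp(\tau_\W M)\cap P^\perp .
\]
Our purpose is to give an elementary proof of the following theorem of Buan
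and Marsh, which was preceded by work of Igusa and Todorov \cite{it} on
hereditary algebras.

\begin{theorem}[\cite{bm}]\label{main}
Let $\Lambda$ be $\tau$-tilting finite. The wide subcategories of
$\module\Lambda$ are the objects of a category $\mathfrak{W}_\Lambda$ in
which the morphisms $\W\to\V$ correspond bijectively to the basic support
$\tau$-rigid objects $U$ in $\C(\W)$ with $J_\W(U)=\V$.
\end{theorem}

In \cite{bm}, composition is defined by reduction maps $\E_U$, which are
constructed case by case, and most of the work goes into associativity. Buan
and Hanson \cite{bh} shortened the argument, still using these maps, and
extended it to all finite dimensional algebras. B{\o}rve \cite{bor} obtained
associativity from silting reduction for dg algebras. Schroll, Tattar,
Treffinger and Williams \cite{sttw} used equivalence classes of cones in the
$g$-vector fan (see also \cite{tre}), and Kaipel \cite{kai} used equivalence
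classes of intervals of torsion classes. In these two constructions the work
lies in showing that composition is well defined. Each of these proofs rests
on a form of $\tau$-tilting reduction or silting reduction.

The proof given here needs no reduction theorem, Bongartz completion or
derived category. Beyond textbook material it quotes two results: the
criterion of Auslander and Smal{\o} for $\Hom(Y,\tau X)=0$, and the functorial
finiteness of torsion classes over a $\tau$-tilting finite algebra. The second
only serves to supply generators. The maps $\E_U$ and their properties come
out as consequences, and we check that our composition is the one in
\cite{bm}. One further lemma removes the finiteness assumption.

Our point of view is closest to that of \cite{kai}. The triples which we use
as morphisms are another way to write the wide intervals of Asai and Pfeifer
\cite{ap}, and their relation to $\tau$-rigid objects is known in substance
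from \cite{jasso,dirrt,ap,bh}. That the composition in \cite{bm} multiplies
torsion classes by extension is observed in \cite[Section 1]{bor2}. What we
add is to take this rule as the definition, together with a direct proof of
the correspondence with $\tau$-rigid objects.

\section{Key steps of the proof}\label{s:key}

Subcategories are assumed to be full, to be closed under isomorphism and to
contain $0$. Objects are considered up to isomorphism. For subcategories $\X$
and $\Y$, let $\X*\Y$ consist of the modules $E$ having a submodule
$E'\in\X$ with $E/E'\in\Y$. This product is associative, since both
bracketings of $\X*\Y*\mathcal{Z}$ consist of the modules $E$ with submodules
$E_1\subseteq E_2$ such that $E_1\in\X$, $E_2/E_1\in\Y$ and
$E/E_2\in\mathcal{Z}$.

A \emph{generator} of $\X$ is an object $G\in\X$ such that every object of
$\X$ is a factor of some $G^r$. \emph{Cogenerators} are defined dually. For
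$X$ in a wide subcategory $\W$, we denote by $\Gen_\W X$ and $\Cogen_\W X$ the
subcategories of factor objects and of subobjects, in $\W$, of the objects
$X^r$.

\begin{definition}
A \emph{wide triple} in a wide subcategory $\W$ is a triple $(\T,\V,\F)$ of
subcategories of $\W$ such that
\begin{itemize}
\item[(T1)] $\V$ is wide;
\item[(T2)] $\Hom(\T,\V)=\Hom(\T,\F)=\Hom(\V,\F)=0$;
\item[(T3)] $\W=\T*\V*\F$.
\end{itemize}
It is \emph{finite} if $\T$ has a generator and $\F$ has a cogenerator. We
write $(\T,\V,\F)\le(\T',\V',\F')$ if $\T\subseteq\T'$ and $\F\subseteq\F'$.
\end{definition}

The proof has two ingredients. The first holds over any algebra, and is proved
in Section~\ref{s:bijection}.

\begin{theorem}\label{t:bijection}
Let $\W$ be a wide subcategory equivalent to a module category. For
$U=M\oplus P[1]$, set
\[
\Theta_\W(U)=\bigl(\Gen_\W M,\ J_\W(U),\
\Cogen_\W(\tau_\W M\oplus\nu_\W P)\bigr).
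\]
Then $\Theta_\W$ is a bijection from the basic support $\tau$-rigid objects in
$\C(\W)$ to the finite wide triples in $\W$. Moreover, $U'$ is a direct
summand of $U$ if and only if $\Theta_\W(U')\le\Theta_\W(U)$.
\end{theorem}

The second is proved in Section~\ref{s:generators}.

\begin{proposition}\label{p:finite}
If $\Lambda$ is $\tau$-tilting finite, then every wide subcategory $\W$ of
$\module\Lambda$ is equivalent to a module category, and every wide triple in
$\W$ is finite.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Define the morphisms $\W\to\V$ to be the wide triples in $\W$ with middle term
$\V$. Given $a=(\T,\V,\F)$ in $\W$ and $b=(\T',\V',\F')$ in $\V$, set
\begin{equation}\label{e:composition}
b\circ a=(\T*\T',\ \V',\ \F'*\F).
\end{equation}
In the list $\T,\T',\V',\F',\F$ the three inner terms lie in $\V$, so there is
no non-zero map from any term to a later one. Vanishing of $\Hom$ is preserved
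by extensions in each variable, so $b\circ a$ satisfies (T2). It satisfies
(T3) because
\[
\W=\T*\V*\F=\T*\T'*\V'*\F'*\F .
\]
Hence $b\circ a$ is a morphism $\W\to\V'$. If $c=(\T'',\V'',\F'')$ is a wide
triple in $\V'$, then $c\circ(b\circ a)$ and $(c\circ b)\circ a$ both equal
\[
(\T*\T'*\T'',\ \V'',\ \F''*\F'*\F).
\]
The triple $(0,\W,0)$ is an identity for $\W$, so we have a category. By
Proposition~\ref{p:finite} and Theorem~\ref{t:bijection}, the map $\Theta_\W$
indexes its morphisms $\W\to\V$ as required.
\end{proof}

After some background in Section~\ref{s:background}, we prove the two
ingredients in Sections~\ref{s:bijection} and~\ref{s:generators}. This
completes the proof of Theorem~\ref{main}, and the later sections are not
needed for it. Section~\ref{s:reduction} recovers the maps $\E_U$ and
identifies \eqref{e:composition} with the composition in \cite{bm}.
Section~\ref{s:arbitrary} treats arbitrary algebras, and
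Section~\ref{s:example} contains an example.

\section{Background and notation}\label{s:background}

Throughout, $\Gamma$ is a finite dimensional algebra and $D=\Hom_k(-,k)$. We
omit the subscript $\W$ when $\W=\module\Gamma$. We write $\add X$ for the
subcategory of direct summands of the objects $X^r$.

A \emph{torsion pair} in a wide subcategory $\W$ is a pair $(\X,\Y)$ with
$\Hom(\X,\Y)=0$ and $\W=\X*\Y$. Then $\X=\W\cap{}^\perp\Y$ and
$\Y=\W\cap\X^\perp$. So $\X$ is a \emph{torsion class} in $\W$, that is, it is
closed under extensions and under factor objects in $\W$. Dually, $\Y$ is a
\emph{torsion-free class} in $\W$.

A wide triple $(\T,\V,\F)$ in $\W$ gives two torsion pairs, $(\T,\V*\F)$ and
$(\T*\V,\F)$. For a module in $\W\cap\T^\perp\cap{}^\perp\F$, the outer
factors of the filtration in (T3) vanish. Hence
\begin{equation}\label{e:middle}
\V=\W\cap\T^\perp\cap{}^\perp\F .
\end{equation}
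In particular $\le$ is a partial order. Note also that $(D\F,D\V,D\T)$ is a
wide triple in $D\W$, so statements about wide triples can be dualized.

These are the two results which we quote.

\begin{proposition}[{\cite[Proposition 5.8]{as81}}]\label{p:as}
For $X,Y\in\module\Gamma$, we have $\Hom(Y,\tau X)=0$ if and only if
$\Ext^1(X,\Gen Y)=0$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 3.8]{dij}}]\label{t:dij}
If $\Lambda$ is $\tau$-tilting finite, then all torsion classes and all
torsion-free classes in $\module\Lambda$ are functorially finite.
\end{theorem}

In this situation each torsion class in $\module\Lambda$ has a generator,
given by a left approximation of $\Lambda$. Dually, each torsion-free class
has a cogenerator.

Next, let $M$ be a $\Gamma$-module and $P$ a projective $\Gamma$-module, and
put
\[
N=\tau M\oplus\nu P .
\]
Take a minimal projective presentation $P_1\to P_0\to M\to0$, and extend its
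first map by zero to $p\colon P_1\oplus P\to P_0$. Then $p$ has cokernel $M$,
and $\nu p$ has kernel $N$. Since $\Hom(X,\nu Q)\simeq D\Hom(Q,X)$ for $Q$
projective, we get an exact sequence, natural in $X$ (compare
\cite[Proposition 2.4]{air}):
\begin{multline}\label{e:four}
0\to\Hom(M,X)\to\Hom(P_0,X)\\
\xrightarrow{\Hom(p,X)}\Hom(P_1\oplus P,X)\to D\Hom(X,N)\to0 .
\end{multline}
Its two middle terms are exact functors of $X$. By the snake lemma, each short
exact sequence $0\to A\to B\to C\to0$ therefore induces an exact sequence
\begin{multline}\label{e:six}
0\to\Hom(M,A)\to\Hom(M,B)\to\Hom(M,C)\\
\to D\Hom(A,N)\to D\Hom(B,N)\to D\Hom(C,N)\to0 .
\end{multline}
Furthermore $P^\perp={}^\perp(\nu P)$. So $U=M\oplus P[1]$ is support
$\tau$-rigid precisely when $\Hom(M,N)=0$, and then
$J(U)=M^\perp\cap{}^\perp N$.

Finally, we need split projective generators. These go back to \cite{as80};
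we include a proof.

\begin{lemma}\label{l:split}
Let $\X$ be a subcategory of $\module\Gamma$ which has a generator, and is
closed under direct sums and under images of maps between its objects. Then
there are a generator $G$ of $\X$ and an element $g\in G$ such that:
\begin{itemize}
\item[(a)] for all $X\in\X$ and $x\in X$, some map $G\to X$ sends $g$ to $x$;
\item[(b)] every epimorphism $E\to G$ with $E\in\X$ splits.
\end{itemize}
\end{lemma}

\begin{proof}
If $G_0$ is a generator with $k$-basis $b_1,\dots,b_d$, then $G_0^d$ satisfies
(a) with the element $(b_1,\dots,b_d)$. Among all pairs $(G,g)$ with $G\in\X$
satisfying (a), choose one with $\dim G$ minimal. By (a), $G$ is a generator.

Let $\pi\colon E\to G$ be an epimorphism with $E\in\X$. By (a), there is
$s\colon G\to E$ sending $g$ to a preimage of $g$. Then $\pi s(G)$ lies in
$\X$ and contains $g$, so the pair $(\pi s(G),g)$ also satisfies (a). By
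minimality $\pi s$ is an automorphism, and hence $\pi$ splits.
\end{proof}

\section{Bijection}\label{s:bijection}

Here we prove Theorem~\ref{t:bijection}. Its statement only involves the
abelian category $\W$, so we may take $\W=\module\Gamma$. For
$U=M\oplus P[1]$ we keep the notation $N=\tau M\oplus\nu P$, so that
\[
\Theta(U)=(\Gen M,\ M^\perp\cap{}^\perp N,\ \Cogen N).
\]

\begin{lemma}\label{l:triple}
If $U$ is support $\tau$-rigid, then $\Theta(U)$ is a finite wide triple.
\end{lemma}

\begin{proof}
By \eqref{e:four}, the middle term consists of the modules $X$ for which
$\Hom(p,X)$ is bijective. As $\Hom(p,-)$ is a morphism of exact functors, the
five lemma gives (T1). Condition (T2) follows from $\Hom(M,N)=0$, and
finiteness is clear.

For (T3), let $X$ be a module. Let $X_1$ be the sum of the images of all maps
$M\to X$, and let $X_2$ be the intersection of the kernels of all maps
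$X\to N$. Then $X_1\in\Gen M$ and $X/X_2\in\Cogen N$. Since $\Hom(M,N)=0$, we
have $X_1\subseteq X_2$ and
\[
\Hom(X_1,N)=0=\Hom(M,X/X_2).
\]
By construction, the maps $\Hom(M,X_1)\to\Hom(M,X)$ and
$\Hom(X/X_2,N)\to\Hom(X,N)$ are bijective. So \eqref{e:six} for
$X_1\subseteq X$ gives $\Hom(M,X/X_1)=0$, and \eqref{e:six} for
$X_2\subseteq X$ gives $\Hom(X_2,N)=0$. The module $X_2/X_1$ is a submodule of
$X/X_1$ and a factor of $X_2$, so it lies in $M^\perp\cap{}^\perp N$.
\end{proof}

The next proof uses the approximation argument of \cite[Lemma 2.6]{air}.

\begin{lemma}\label{l:order}
Let $U=M\oplus P[1]$ and $U'=M'\oplus P'[1]$ be basic support $\tau$-rigid
objects. Then $U'$ is a direct summand of $U$ if and only if
$\Theta(U')\le\Theta(U)$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, assume that $M'\in\Gen M$ and
that $\tau M',\nu P'\in\Cogen N$. A basis of $\Hom(M,M')$ gives an exact
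sequence
\[
0\to K\to M^r\to M'\to0
\]
for which $\Hom(M,M^r)\to\Hom(M,M')$ is surjective. Since $\Hom(M^r,N)=0$, we
get $\Hom(K,N)=0$ from \eqref{e:six}. Thus $\Hom(K,\tau M')=0$, and the
sequence splits by Proposition~\ref{p:as}. Hence $M'\in\add M$.

The injective module $\nu P'$ embeds in some $N^s$, so it lies in $\add N$. As
$\tau M$ has no non-zero injective summand, we obtain $P'\in\add P$.
\end{proof}

The following lemma is the main point, and it is where we use that the middle
term is wide. A related argument appears in \cite[Section 4]{bh}.

\begin{lemma}\label{l:key}
Let $(\T,\V,\F)$ be a wide triple in $\module\Gamma$.
\begin{itemize}
\item[(a)] If $G\in\T$ and every epimorphism $E\to G$ with $E\in\T$ splits,
then $\tau G\in\F$.
\item[(b)] If $H\in\F$ and every monomorphism $H\to E$ with $E\in\F$ splits,
then $\tau^{-1}H\in\T$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality it is enough to prove (a). Consider an exact sequence
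\[
0\to K\to E\to G\to0
\]
with $K$ in the torsion class $\T*\V$. Then also $E\in\T*\V$. Choose
submodules $K'\subseteq K$ and $E'\subseteq E$ in $\T$ with $K/K'$ and $E/E'$
in $\V$. Since $\Hom(\T,\V)=0$, we have $K'\subseteq E'$. The induced map
$K/K'\to E/E'$ has cokernel $E/(K+E')$. This cokernel lies in $\V$ because
$\V$ is wide, and in $\T$ because it is a factor of $G$. So it is zero. Hence
$E'\to G$ is an epimorphism. By assumption it splits, and therefore so does
the sequence.

We have shown that $\Ext^1(G,\T*\V)=0$. As $\T*\V$ is a torsion class,
Proposition~\ref{p:as} gives $\tau G\in(\T*\V)^\perp=\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bijection}]
By Lemmas~\ref{l:triple} and~\ref{l:order}, only surjectivity remains. Let
$(\T,\V,\F)$ be a finite wide triple. Lemma~\ref{l:split} and its dual provide
a generator $G$ of $\T$ and a cogenerator $H$ of $\F$ to which
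Lemma~\ref{l:key} applies. Separating the injective summands of $H$, write
$H\simeq\tau\tau^{-1}H\oplus\nu P$ with $P$ projective, and set
$M=G\oplus\tau^{-1}H$. By Lemma~\ref{l:key},
\[
M=G\oplus\tau^{-1}H\in\T
\quad\text{and}\quad
N=\tau M\oplus\nu P\simeq\tau G\oplus H\in\F .
\]
Hence $\Hom(M,N)=0$, so $U=M\oplus P[1]$ is support $\tau$-rigid. As $G$ is a
summand of $M$ and $H$ is a summand of $N$, we have $\Gen M=\T$ and
$\Cogen N=\F$. Then $J(U)=\V$ by \eqref{e:middle}. Deleting repeated summands
makes $U$ basic and does not change $\Theta(U)$.
\end{proof}

\section{Generators}\label{s:generators}

In this section $\Lambda$ is $\tau$-tilting finite. Proposition~\ref{p:finite}
is known, see \cite{ms,dirrt}. The following direct argument is in the spirit
of \cite{ms}.

\begin{lemma}\label{l:generator}
Let $\W$ be a wide subcategory of $\module\Lambda$. Every torsion class in
$\W$ has a generator, and every torsion-free class in $\W$ has a cogenerator.
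\end{lemma}

\begin{proof}
The two claims have dual proofs. Let $\T$ be a torsion class in $\W$, and set
\[
\widehat\T=\{X\in\module\Lambda\mid f(X)\in\T
\text{ for all } f\colon X\to Y \text{ with } Y\in\W\}.
\]
This subcategory contains $\T$ and is closed under factor modules. Suppose
that $X'$ and $X/X'$ lie in $\widehat\T$, and let $f\colon X\to Y$ with
$Y\in\W$. Then $f(X')\in\T$, so $Y/f(X')\in\W$. The induced map
$X/X'\to Y/f(X')$ therefore has its image $f(X)/f(X')$ in $\T$. Hence
$f(X)\in\T$. So $\widehat\T$ is a torsion class in $\module\Lambda$, and it
has a generator $B$ by Theorem~\ref{t:dij}.

Choose $f\colon B\to Y$ with $Y\in\W$ and with kernel of minimal dimension.
For any $h\colon B\to Y'$ with $Y'\in\W$, the map
$(f,h)\colon B\to Y\oplus Y'$ shows that $\ker f\subseteq\ker h$. So $h$
factors through $f(B)$. Now $f(B)$ lies in $\T$, and each object of $\T$ is a
factor of some $B^r$, hence of $f(B)^r$.
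\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
Every wide triple in $\W$ is finite by Lemma~\ref{l:generator}. The same lemma
shows that $\W$ itself has a generator. By Lemma~\ref{l:split}(b), it has a
generator $G$ which is projective in $\W$. Then $\Hom(G,-)$ is an equivalence
from $\W$ to $\module\End(G)^{\op}$.
\end{proof}

\section{Composition and reduction}\label{s:reduction}

We continue to assume that $\Lambda$ is $\tau$-tilting finite. We show that
reduction amounts to intersecting a triple with a wide subcategory. The first
lemma is a form of \cite[Theorem 1.4]{ap}; see also \cite[Section 3]{han}.

\begin{lemma}\label{l:restrict}
Let $a=(\T,\V,\F)$ be a wide triple in $\W$. Then $b\mapsto b\circ a$ is an
isomorphism of posets from the wide triples in $\V$ to the wide triples
$c\ge a$ in $\W$. Its inverse sends $c=(\T',\V',\F')$ to
\[
c|_\V=(\T'\cap\V,\ \V',\ \F'\cap\V).
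\]
\end{lemma}

\begin{proof}
Both assignments preserve the order, and $b\circ a\ge a$. An object of $\V$
has no non-zero submodule in $\T$ and no non-zero factor in $\F$, so
$(b\circ a)|_\V=b$.

Now let $c=(\T',\V',\F')\ge a$. Then $\V'\subseteq\V$ by \eqref{e:middle}.
Let $X\in\V$, and let $X_1\subseteq X_2\subseteq X$ be the filtration given by
$c$. We have $X_1\in\T^\perp$ since $X_1\subseteq X$, and
$X_1\in\T'\subseteq{}^\perp\F$. So $X_1\in\V$, and dually $X/X_2\in\V$. Hence
$c|_\V$ is a wide triple in $\V$.

Finally, $\T\subseteq\T'\subseteq\W\cap{}^\perp\F=\T*\V$. Since $\T'$ is a
torsion class in $\W$, this gives $\T'=\T*(\T'\cap\V)$. Dually
$\F'=(\F'\cap\V)*\F$, so $c=c|_\V\circ a$.
\end{proof}

Let $U$ be a basic support $\tau$-rigid object in $\C(\W)$, and put
$\V=J_\W(U)$. Call $X$ \emph{compatible} with $U$ if $U\oplus X$ is basic and
support $\tau$-rigid. For such $X$, we define a basic support $\tau$-rigid
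object $\E^\W_U(X)$ in $\C(\V)$ by
\[
\Theta_\V(\E^\W_U(X))=\Theta_\W(U\oplus X)|_\V .
\]
The next theorem contains the statements from which Theorem~\ref{main} is
deduced in \cite[Section 1]{bm}.

\begin{theorem}\label{t:reduction}
With the notation above, the following hold.
\begin{itemize}
\item[(a)] The map $\E^\W_U$ is a bijection from the objects compatible with
$U$ to the basic support $\tau$-rigid objects in $\C(\V)$. It preserves
indecomposability and direct sums.
\item[(b)] We have
$\Theta_\V(\E^\W_U(X))\circ\Theta_\W(U)=\Theta_\W(U\oplus X)$. In particular,
$J_\V(\E^\W_U(X))=J_\W(U\oplus X)$.
\item[(c)] We have $\E^\V_{\E^\W_U(X)}\,\E^\W_U=\E^\W_{U\oplus X}$ on the
objects compatible with $U\oplus X$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:bijection} and Lemma~\ref{l:restrict}, part (b) holds, and
$\E^\W_U$ is an isomorphism of posets for the direct summand order. In both
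posets the minimal non-zero elements are the indecomposable objects, and each
element is the direct sum of the indecomposable objects below it. This gives
(a).

For (c), let $Y$ be compatible with $U\oplus X$, and put
$\V'=J_\W(U\oplus X)$. By (a), the left hand side sends $Y$ to the object with
triple
\[
\Theta_\V(\E^\W_U(X\oplus Y))|_{\V'}
=\bigl(\Theta_\W(U\oplus X\oplus Y)|_\V\bigr)|_{\V'}
=\Theta_\W(U\oplus X\oplus Y)|_{\V'} .
\]
This is the triple of $\E^\W_{U\oplus X}(Y)$.
\end{proof}

To compute $\E_U=\E^\W_U$, we identify $\W$ with $\module\Gamma$ and write
$U=M\oplus P[1]$. Let $f_M(X)$ be the quotient of a module $X$ by the sum of
the images of all maps $M\to X$. It lies in $M^\perp$, by the proof of
Lemma~\ref{l:triple}.

\begin{lemma}\label{l:formula}
Let $X$ be indecomposable and compatible with $U$.
\begin{itemize}
\item[(a)] If $X$ is a module not in $\Gen M$, then $\E_U(X)=f_M(X)$.
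\item[(b)] Otherwise $\E_U(X)=Q[1]$, where $Q$ is the unique indecomposable
projective object of $\V$ with $\V\cap Q^\perp=J(U\oplus X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The object $Y=\E_U(X)$ is indecomposable. Let $X_0=X$ if $X$ is a module, and
$X_0=0$ otherwise. Since $X_0\in{}^\perp N$, we have $f_M(X_0)\in\V$. Every
map from $M\oplus X_0$ to an object of $\V$ factors through $f_M(X_0)$. So the
first term of $\Theta_\V(Y)$ is
\[
\V\cap\Gen(M\oplus X_0)=\Gen_\V f_M(X_0).
\]

In case (b) this is zero, so $Y=Q[1]$ with $Q$ projective in $\V$. By
Theorem~\ref{t:reduction}(b), we have $\V\cap Q^\perp=J(U\oplus X)$. This
determines $Q$, since its top is the only simple object of $\V$ outside
$Q^\perp$.

In case (a), $Y$ is a module, and $Y$ and $f_M(X)$ generate each other. We
have $\Ext^1(X,\Gen M)=0$ by Proposition~\ref{p:as}, so endomorphisms of
$f_M(X)$ lift to $X$. Thus $\End f_M(X)$ is a non-zero factor of the local
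ring $\End X$, and $f_M(X)$ is indecomposable. If it were not isomorphic to
$Y$, then $Y$ would be a sum of images of non-invertible endomorphisms. This
is impossible, as the radical of $\End Y$ is nilpotent.
\end{proof}

\begin{proposition}\label{p:compare}
The maps $\E^\W_U$ agree with those defined in \cite[Section 3]{bm}.
Consequently, \eqref{e:composition} is the composition of Buan and Marsh.
\end{proposition}

\begin{proof}
Their composition is defined by the formula in Theorem~\ref{t:reduction}(b),
so it suffices to prove the first claim. Their maps are additive, and for
$U=M\oplus P[1]$ they are defined as $\E^{J(M)}_{\E_M(P[1])}\E_M$. By
Theorem~\ref{t:reduction}, we may therefore assume that $X$ is indecomposable,
and that $U=M$ or $U=P[1]$.

If $X$ is a module not in $\Gen M$, their value is $f_M(X)$, as in
Lemma~\ref{l:formula}(a). Otherwise it is $Q[1]$, for an indecomposable
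projective object $Q$ of $\V$ recalled below. By Lemma~\ref{l:formula}(b), we
need to check that a module $Y\in\V$ lies in $Q^\perp$ exactly when it lies in
$J(U\oplus X)$.

If $U=P[1]$, then $X=R[1]$ with $R$ projective, and $Q=f_P(R)$. Here
$\Hom(Q,Y)\simeq\Hom(R,Y)$, as required.

If $U=M$, then $Q=f_M(B)$, where $B$ is a module occurring in a triangle
\[
\PP_B\to\PP_{M'}\to\PP_X\to\PP_B[1]
\]
in $D^b(\module\Gamma)$ with $M'\in\add M$. Here $\PP_Z$ is the minimal
projective presentation of a module $Z$, placed in degrees $-1$ and $0$, and
$\PP_{R[1]}=R[1]$. For a module $Z$, the sequence \eqref{e:four} gives
\[
\Hom(\PP_Z,Y)\simeq\Hom(Z,Y),\qquad
\Hom(\PP_Z,Y[1])\simeq D\Hom(Y,\tau Z).
\]
Both spaces vanish for $Z=M'$, since $Y\in J(M)$. Hence
\[
\Hom(Q,Y)\simeq\Hom(B,Y)\simeq\Hom(\PP_X,Y[1]).
\]
If $X=R[1]$, the last space is $\Hom(R,Y)$. If $X\in\Gen M$, it is
$D\Hom(Y,\tau X)$, and $\Hom(X,Y)=0$ holds automatically. In both cases it
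vanishes exactly when $Y\in J(U\oplus X)$.
\end{proof}

\section{Arbitrary algebras}\label{s:arbitrary}

Without $\tau$-tilting finiteness we have to check that finite triples are
closed under composition. This follows from a version of the argument of
Gentle and Todorov \cite{gt} on extensions of covariantly finite
subcategories.

\begin{lemma}\label{l:product}
Let $\T$ be a torsion class in $\module\Gamma$ and $\X$ a subcategory. If $\T$
and $\X$ have generators, then so does $\T*\X$.
\end{lemma}

\begin{proof}
Choose $(G,g)$ for $\T$ as in Lemma~\ref{l:split}. Let $X$ be a generator of
$\X$, with a presentation
$\Gamma^s\xrightarrow{\rho}\Gamma^r\to X\to0$. Let
$\gamma\colon\Gamma^s\to G^s$ be the direct sum of $s$ copies of the map
$1\mapsto g$, and let $E$ be the pushout of $\rho$ and $\gamma$. The sequence
$G^s\to E\to X\to0$ is exact, so $G\oplus E\in\T*\X$.

Suppose that $Y$ has a submodule $Y'\in\T$ with $Y/Y'\in\X$. A map
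$h\colon X\to Y/Y'$ lifts to $h'\colon\Gamma^r\to Y$. Then $h'\rho$ takes
values in $Y'$, so it factors through $\gamma$ by Lemma~\ref{l:split}(a). This
yields a map $E\to Y$ whose image in $Y/Y'$ contains $h(X)$. Since $G$
generates $Y'$ and $X$ generates $Y/Y'$, the module $G\oplus E$ generates $Y$.
\end{proof}

\begin{theorem}\label{t:general}
Theorem~\ref{main} holds for every finite dimensional algebra $\Lambda$, if we
take as objects the wide subcategories which are equivalent to module
categories.
\end{theorem}

\begin{proof}
Identity triples are finite. By Lemma~\ref{l:product} and its dual, applied in
$\W$, the composite \eqref{e:composition} of two finite triples is finite. So
these objects and the finite triples between them form a category, and
Theorem~\ref{t:bijection} describes its morphisms.
\end{proof}

Section~\ref{s:reduction} also carries over. Indeed, $J_\W(U)$ is always
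equivalent to a module category, by \cite[Theorem 3.8]{jasso} and
\cite[Theorem 4.12]{dirrt}. Moreover, in Lemma~\ref{l:restrict} the triple
$c|_\V$ is finite whenever $c$ is: the largest factor in $\V$ of a generator
of $\T'$ generates $\T'\cap\V$, and dually. Hence the category of Buan and
Hanson \cite{bh} is the full subcategory on the objects
$J_{\module\Lambda}(U)$.

\section{Example}\label{s:example}

Let $\Lambda$ be the path algebra of the quiver $1\to2$. Its indecomposable
modules are the terms of the almost split sequence
$0\to S_2\to P_1\to S_1\to0$, and we have $\nu S_2=P_1$ and $\nu P_1=S_1$. The
five indecomposable support $\tau$-rigid objects give the following triples.
\[
\begin{array}{c|ccc}
U & \T & \V & \F\\ \hline
S_2 & \add S_2 & \add S_1 & 0\\
P_1 & \add(P_1\oplus S_1) & \add S_2 & 0\\
S_1 & \add S_1 & \add P_1 & \add S_2\\
S_2[1] & 0 & \add S_1 & \add(S_2\oplus P_1)\\
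P_1[1] & 0 & \add S_2 & \add S_1
\end{array}
\]
In each row $\V=\add B$ for an indecomposable module $B$, and there are two
morphisms $\V\to0$, namely $\Theta_\V(B)=(\V,0,0)$ and
$\Theta_\V(B[1])=(0,0,\V)$. Composing $\Theta(S_1)$ with the first, or
$\Theta(P_1)$ with the second, gives the same triple
\[
(\add(P_1\oplus S_1),\ 0,\ \add S_2)=\Theta(P_1\oplus S_1).
\]
We read off that $\E_{S_1}(P_1)=P_1$ and $\E_{P_1}(S_1)=S_2[1]$, illustrating
the two cases of Lemma~\ref{l:formula}.

\begin{thebibliography}{99}

\bibitem{air} T. Adachi, O. Iyama and I. Reiten,
\emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{ap} S. Asai and C. Pfeifer,
\emph{Wide subcategories and lattices of torsion classes},
Algebr. Represent. Theory 25 (2022), 1611--1629.

\bibitem{as80} M. Auslander and S. O. Smal{\o},
\emph{Preprojective modules over Artin algebras},
J. Algebra 66 (1980), 61--122.

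\bibitem{as81} M. Auslander and S. O. Smal{\o},
\emph{Almost split sequences in subcategories},
J. Algebra 69 (1981), 426--454.

\bibitem{bor} E. D. B{\o}rve,
\emph{Two-term silting and $\tau$-cluster morphism categories},
arXiv:2110.03472.

\bibitem{bor2} E. D. B{\o}rve,
\emph{Picture groups and green sequences from the perspective of Ringel--Hall
algebras}, arXiv:2608.29960.

\bibitem{bh} A. B. Buan and E. J. Hanson,
\emph{$\tau$-perpendicular wide subcategories},
Nagoya Math. J. 252 (2023), 959--984.

\bibitem{bm} A. B. Buan and B. R. Marsh,
\emph{A category of wide subcategories},
Int. Math. Res. Not. IMRN 2021, no. 13, 10278--10338; arXiv:1802.03812.

\bibitem{dij} L. Demonet, O. Iyama and G. Jasso,
\emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors},
Int. Math. Res. Not. IMRN 2019, no. 3, 852--892.

\bibitem{dirrt} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas,
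\emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory},
Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem{gt} R. Gentle and G. Todorov,
\emph{Extensions, kernels and cokernels of homologically finite
subcategories}, in: Representation theory of algebras (Cocoyoc, 1994),
CMS Conf. Proc. 18 (1996), 227--235.

\bibitem{han} E. J. Hanson,
\emph{A facial order for torsion classes}, arXiv:2305.06031.

\bibitem{it} K. Igusa and G. Todorov,
\emph{Signed exceptional sequences and the cluster morphism category},
arXiv:1706.02041.

\bibitem{jasso} G. Jasso,
\emph{Reduction of $\tau$-tilting modules and torsion pairs},
Int. Math. Res. Not. IMRN 2015, no. 16, 7190--7237.

\bibitem{kai} M. Kaipel,
\emph{$\tau$-cluster morphism categories of factor algebras},
arXiv:2408.03818.

\bibitem{ms} F. Marks and J. \v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{Torsion classes, wide subcategories and localisations},
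Bull. Lond. Math. Soc. 49 (2017), 405--416.

\bibitem{sttw} S. Schroll, A. Tattar, H. Treffinger and N. J. Williams,
\emph{A geometric perspective on the $\tau$-cluster morphism category},
arXiv:2302.12217.

\bibitem{tre} H. Treffinger,
\emph{Scattering diagrams for Artin algebras}, arXiv:2608.04233.

\end{thebibliography}

\end{document}
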